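# Fundamental solutions for non-uniformly parabolic equations and systems: a sharp criterion for uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far uniform ellipticity can be relaxed, by conditions of size alone, in the variational theory of linear parabolic systems with measurable, time-dependent coefficients. Let $\lambda$ and $\Lambda$ be the pointwise ellipticity bounds. If the Carleman series $\sum_p(\|\Lambda\|_p\|\lambda^{-1}\|_p)^{-1/2}$ diverges, then Lions' embedding persists, weak solutions are unique and satisfy the energy equality, and there is exactly one fundamental solution. The condition is optimal in every dimension. Each moment class with a convergent series contains a scalar heat equation with a continuum of fundamental solutions. All of them are limits of uniformly parabolic ones, two of them satisfy the energy equality, and together they reproduce, to a prescribed accuracy, every scalar heat equation with prescribed ellipticity constants. In dimension at least two, uniqueness also fails for a conductivity that is smooth for positive times. The positive results are proved abstractly and applied to systems on Lipschitz domains, integro-differential operators and general Gelfand triples.

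## 1. Introduction

The variational theory of $\partial_tu-\operatorname{div}(A(t,x)\nabla u)=h$ rests on a theorem of J.-L. Lions. If $\nabla u$ is square integrable and $\partial_tu$ is the divergence of a square integrable field, then $u$ is continuous in $L^2$ and obeys the energy identity. Uniqueness of weak solutions follows with no regularity of $A$, and so does the fundamental solution. The classical references are [Lio61, LSU68, Aro68]. Auscher and Egert [AE23] included unbounded lower order terms. Auscher and Baadi [AB25], whose article is our starting point, gave the theory an abstract form which covers systems, non-local operators and degeneracy by a fixed weight. In all these works the leading forms at different times are uniformly comparable.

Without this comparability one can still construct weak solutions by approximating the coefficients, but a solution can no longer be tested against itself. The known remedies in the time-dependent case use some structure in $x$. Examples are a skew-symmetric part in $L^\infty(\mathrm{BMO})$ [QX19, Hou17] and, for equations of non-standard growth, a modulus of continuity for the exponent or the weight [AZ14, BGS21, KKS23].

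Conditions of size have been studied for stationary equations. Zhikov showed that in dimension $n\ge2$ smooth functions need not be dense in a weighted Sobolev space, and that this obstructs passing to the limit in the equation [Zhi98, Zhi01]. He proved density when the weight satisfies $\liminf_p p^{-2}\|w\|_p\|w^{-1}\|_p<\infty$ [Zhi13]. Surnachev [Sur17], improving on [Zhi04], proved uniqueness for an exponentially integrable skew-symmetric part.

This leads us to ask which conditions on the size of the ellipticity bounds preserve the three main conclusions of [AB25]:

1. an embedding theorem with integral identities,
2. well-posedness of the Cauchy problem among all solutions of finite energy,
3. existence and uniqueness of a fundamental solution.

The three questions have the same answer, which is a version of Carleman's condition from the Stieltjes moment problem. It is sufficient for complex systems. When it fails, so do the three conclusions, already for $\partial_tu=\operatorname{div}(a\nabla u)$ with a positive function $a$. The obstruction differs from the stationary one. It occurs for $n=1$ as well, and in our examples smooth functions are dense in the energy space.

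Sections 3 to 5 prove the positive results in an abstract setting. Sections 6 and 7 contain the counterexamples, and Section 8 gives three applications.

## 2. Summary of results

Throughout, $\Omega\subset\mathbb R^n$, $n\geq 1$, is a bounded Lipschitz domain, $I=(0,1)$ and $Q=I\times\Omega$. Two positive measurable functions $\lambda,\Lambda$ on a finite measure space satisfy *Carleman's condition* if
$$\sum_{p=1}^\infty\big(\|\Lambda\|_p\,\|\lambda^{-1}\|_p\big)^{-1/2}=\infty .\tag{C}$$
This forces all these norms to be finite. For $\lambda=\Lambda=w$ it is weaker than Zhikov's condition.

### 2.1. Embeddings and integral identities

**Theorem 2.1.** *Assume (C) on $Q$. Let $u\in L^1(I;W^{1,1}_0(\Omega;\mathbb C^N))$ satisfy $\partial_tu=\operatorname{div}F$ and $u(0)=0$ in the sense of distributions. Assume that $\lambda^{1/2}\nabla u$ and $\Lambda^{-1/2}F$ belong to $L^2(Q)$, and that $\operatorname{Re}\langle F,\nabla u\rangle\in L^1(Q)$. Then $u\in C(\bar I;L^2)$ and*
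$$\|u(t)\|_2^2=-2\int_0^t\!\!\int_\Omega\operatorname{Re}\langle F,\nabla u\rangle\qquad(t\in\bar I).$$

Lions' theorem is the case $\lambda=\Lambda=1$. In general the spaces containing $\nabla u$ and $F$ are not in duality.

### 2.2. Weak solutions and Cauchy problems

Let $A$ be a measurable field of complex $nN\times nN$ matrices on $Q$ with
$$\lambda|\xi|^2\le\operatorname{Re}\langle A\xi,\xi\rangle,\qquad |A\xi|^2\le\Lambda\operatorname{Re}\langle A\xi,\xi\rangle,\tag{2.1}$$
where $\Lambda,\lambda^{-1}\in L^p$ for all $p<\infty$. For Hermitian $A$ this means $\lambda\le A\le\Lambda$. We always have $\lambda\le\|A\|\le\Lambda$. We call $A$ *uniformly elliptic* if $\Lambda$ and $\lambda^{-1}$ can be taken bounded.

Given $s\in[0,1)$, $f\in L^2(\Omega)$ and $h\in L^1((s,1);L^2)$, consider
$$\partial_tu-\operatorname{div}(A\nabla u)=h,\qquad u(s)=f.\tag{2.2}$$
A *weak solution* is a distributional solution $u\in L^1((s,1);W_0^{1,1})$ with $\mathcal E(u;s,1)<\infty$, where
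$$\mathcal E(u;s,t)=\int_s^t\!\!\int_\Omega\operatorname{Re}\langle A\nabla u,\nabla u\rangle .$$

**Theorem 2.2.** *Under (C), problem (2.2) has a unique weak solution. It belongs to $C([s,1];L^2)$, and if $h=0$ it satisfies the energy equality*
$$\|u(t)\|_2^2+2\mathcal E(u;s,t)=\|f\|_2^2\qquad(s\le t\le1).\tag{2.3}$$

### 2.3. Fundamental solution

A *fundamental solution* is a family $(\Gamma(t,s))_{0\le s\le t\le1}$ of contractions on $L^2$ with two properties. First, $\Gamma(t,r)\Gamma(r,s)=\Gamma(t,s)$. Second, $\Gamma(\cdot,s)f$ is continuous in $L^2$ and is a weak solution of (2.2) with $h=0$. We write $\Gamma_A$ for the classical one when $A$ is uniformly elliptic.

An *approximation* of $A$ is a sequence of uniformly elliptic $A_k$ converging to $A$ almost everywhere, whose bounds $\Lambda_k,\lambda_k^{-1}$ stay bounded in each $L^p$, $p<\infty$. One example is $A_k=A$ where $\Lambda+\lambda^{-1}\le k$ and $A_k=1$ elsewhere. A fundamental solution is *attainable* if, for some approximation, $\Gamma_{A_k}(t,s)\to\Gamma(t,s)$ strongly for all $s\le t$.

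**Theorem 2.3.** *Under (C), there is a unique fundamental solution $\Gamma$, and every approximation attains it. The weak solution of (2.2) is*
$$u(t)=\Gamma(t,s)f+\int_s^t\Gamma(t,\tau)h(\tau)\,d\tau .$$

We turn to the converse. Let $(\alpha_p)$ and $(\beta_p)$ be positive non-decreasing sequences. Let $\mathcal C(\alpha,\beta)$ be the class of all $A$ satisfying (2.1) with $\|\Lambda\|_p=O(\alpha_p)$ and $\|\lambda^{-1}\|_p=O(\beta_p)$. A *conductivity* is a positive function $a$, viewed as the coefficient $A=a\,\mathrm{Id}$ with $N=1$. Let $\mathcal F$ be the set of real $1$-Lipschitz functions on $\bar\Omega$ which vanish on $\partial\Omega$, and put
$$d(\Gamma,\Gamma')=\sup\big\{\|\Gamma(t,s)f-\Gamma'(t,s)f\|_\infty:\ s\le t,\ f\in\mathcal F\big\}.$$

**Theorem 2.4.** *Let $n\ge1$, $\sum_p(\alpha_p\beta_p)^{-1/2}<\infty$ and $0<\varepsilon<1$. There is a conductivity $a\in\mathcal C(\alpha,\beta)$ with the following properties.*

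1. *There is a compact null set $\Sigma\subset\bar I$ such that $a$ is uniformly elliptic on $J\times\Omega$ for each compact $J\subset\bar I\setminus\Sigma$.*
2. *For every measurable $b:Q\to[\varepsilon,1/\varepsilon]$, the equation $\partial_tu=\operatorname{div}(a\nabla u)$ has an attainable fundamental solution $\Gamma$ with $d(\Gamma,\Gamma_b)\le\varepsilon$.*
3. *It has a continuum of attainable fundamental solutions. Two distinct ones satisfy (2.3) for all $s$ and $f$.*

*All the fundamental solutions constructed preserve positivity, and they take data in $C_0(\Omega)$ to solutions continuous on $[s,1]\times\bar\Omega$.*

Thus approximation, positivity, continuity and the energy equality, even taken together, do not select a solution. By (1) and a cut-off in time, $C_c^\infty(Q)$ is dense in the space of functions of finite energy.

**Theorem 2.5.** *Let $n\ge2$ and $\sum_p(\alpha_p\beta_p)^{-1/2}<\infty$. There are a conductivity $a\in\mathcal C(\alpha,\beta)$, smooth and positive on $(0,1]\times\bar\Omega$, and a bounded weak solution of (2.2) with $s=0$, $f=0$, $h=0$, such that $\lim_{t\to0^+}\|u(t)\|_2>0$.*

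These results combine into a statement of Denjoy–Carleman type.

**Corollary 2.6.** *For every $n\ge1$, the series $\sum_p(\alpha_p\beta_p)^{-1/2}$ diverges if and only if any one of the following holds for all $A\in\mathcal C(\alpha,\beta)$, or equivalently for all conductivities in this class.*

1. *Weak solutions of (2.2) are unique.*
2. *Every weak solution with $h=0$ satisfies (2.3).*
3. *There is exactly one attainable fundamental solution.*

*For $n\ge2$ one may add to the list that every weak solution belongs to $C([s,1];L^2)$.*

Indeed, (2) implies (1) by linearity, and the rest is contained in Theorems 2.2 to 2.5.

For example, if $\lambda$ is constant, then $\exp(\Lambda^\sigma)\in L^1(Q)$ guarantees uniqueness exactly when $\sigma\ge1/2$. The condition $\exp(\Lambda^\sigma)+\exp(\lambda^{-\sigma'})\in L^1(Q)$ does so exactly when $1/\sigma+1/\sigma'\le2$. The equivalence concerns classes. A single coefficient with additional structure, such as a Muckenhoupt weight, can have unique solutions without (C).

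**Notation.** The letter $C$ denotes constants independent of the running indices, and $r'$ is the Hölder conjugate of $r$.

## 3. The abstract framework

Let $H$ and $K$ be separable complex Hilbert spaces, $(X,\mu)$ a finite measure space and $Z=I\times X$. Let $T:V\subset H\to L^2(X;K)$ be closed and densely defined, with $\|v\|_H\le C\|Tv\|_2$. We write $[F,G]=\int_X\langle F,G\rangle_K\,d\mu$. We fix $q\in(1,2)$ and make two assumptions, neither of which involves the coefficients.

**(A1)** The space $V$ is contained in a Banach space $V_q$ to which $T$ extends as an isometry into $L^q(X;K)$. There is a dense subspace $\mathrm D\subset V$ with $T\mathrm D\subset L^{q'}(X;K)$. The inner product of $H$ extends from $V\times\mathrm D$ to a pairing on $V_q\times\mathrm D$ which is continuous in the first variable and separates the points of $V_q$.

Elements of $H$ and $V_q$ are identified when they have the same pairing with $\mathrm D$. For $u\in L^q((s,1);V_q)$ and $F\in L^q$, the problem $\partial_tu+T^*F=h$, $u(s)=f$, means that for each $\varphi\in\mathrm D$ and almost every $t$,
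$$\langle u(t),\varphi\rangle=\langle f,\varphi\rangle+\int_s^t\big(\langle h,\varphi\rangle-[F,T\varphi]\big)\,d\tau.\tag{3.1}$$

**(A2)** For all $c>0$ and $g\in L^q(Z;K)$, the heat equation $\partial_tu+T^*(cTu+g)=0$, $u(0)=0$, has a unique solution $u\in L^q(I;V_q)$. It satisfies $c\|Tu\|_r\le C\|g\|_r$ for $r=q$ and $r=q'$, with $C$ independent of $c$ and $g$.

We use two classical facts [Lio61, AB25]. First, if $u\in L^2(I;V)$, $F\in L^2(Z;K)$, $\partial_tu+T^*F=0$ and $u(0)=0$, then $u\in C(\bar I;H)$. For two such pairs,
$$\langle u(t),\tilde u(t)\rangle=-\int_0^t\big([F,T\tilde u]+[Tu,\tilde F]\big)\,d\tau.\tag{3.2}$$
Second, for uniformly elliptic $A$, the Cauchy problem for $\partial_t+T^*AT$ is well posed in $C(H)\cap L^2(V)$ for sources in $L^2(V^*)+L^1(H)$, with the energy equality and Duhamel's formula. In particular, the solution in (A2) belongs to $L^2(I;V)$ when $g\in L^2$.

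## 4. Embeddings and integral identities

**Theorem 4.1 (Extended Lions embedding).** *Assume (A1), (A2), and (C) on $Z$. Let $u\in L^q(I;V_q)$ satisfy $\partial_tu+T^*F=0$ and $u(0)=0$. Assume that $\lambda^{1/2}Tu,\ \Lambda^{-1/2}F\in L^2(Z;K)$ and $\operatorname{Re}\langle F,Tu\rangle_K\in L^1(Z)$. Then $u\in C(\bar I;H)$ and*
$$\|u(t)\|_H^2=-2\int_0^t\!\!\int_X\operatorname{Re}\langle F,Tu\rangle_K\qquad(t\in\bar I).\tag{4.1}$$

We truncate the pair $(Tu,F)$ and restore the equation by solving a heat equation whose conductivity is adapted to the level of truncation. The idea of truncating and projecting comes from commutator estimates [JRW86] and the theory of Jacobians [IS92]. The Lipschitz truncations of [Zhi04, Zhi13, Sur17] play a similar role.

*Proof.* Put $G=Tu$, $\alpha_k=\|\Lambda\|_k$ and $\beta_k=\|\lambda^{-1}\|_k$. These numbers are finite and bounded away from $0$.

*Step 1: truncation.* Let $w=1+\lambda^{1/2}|G|+\Lambda^{-1/2}|F|\in L^2(Z)$ and $\delta=(2-q)/2$. Define
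$$E_k=\{w\le e^k\},\qquad \eta_k=k^{-2}+\int_Zw^2\min\big(e^{-k}w,\ e^k/w\big)^\delta,\qquad m_k=e^{-2k}\eta_k .$$
Summing two geometric series under the integral gives $\sum\eta_k<\infty$. For $r\ge2+\delta$ and $1\le s\le2-\delta$ we have
$$\int_{E_k}w^r\le e^{kr}m_k,\qquad\int_{Z\setminus E_k}w^s\le e^{ks}m_k .$$
For large $k$ we may take $\frac1r=\frac1{q'}-\frac1{2k}$ and $\frac1s=\frac1q-\frac1{2k}$. Note that $m_k^{-1/2k}\le e\,k^{1/k}\le C$. Set $L_k=\beta_k^{1/2}e^k$ and $M_k=\alpha_k^{1/2}e^k$. Since $|G|\le\lambda^{-1/2}w$ and $|F|\le\Lambda^{1/2}w$, Hölder's inequality gives
$$\frac{\|1_{E_k}G\|_{q'}}{L_k}+\frac{\|1_{E_k}F\|_{q'}}{M_k}\le Cm_k^{1/q'},\qquad
\frac{\|1_{Z\setminus E_k}G\|_{q}}{L_k}+\frac{\|1_{Z\setminus E_k}F\|_{q}}{M_k}\le Cm_k^{1/q}.\tag{4.2}$$

*Step 2: choice of the levels.* Let $\rho_k=L_kM_km_k=(\alpha_k\beta_k)^{1/2}\eta_k$. Since $\sum\eta_k<\infty$, condition (C) implies $\liminf\rho_k=0$. From now on the indices run through a subsequence along which $\rho_k\to0$. There $\alpha_k^{1/2}+\beta_k^{1/2}\le Ck^2$, so
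$$(L_k+M_k)\,m_k^{1/q}\le Ck^2e^{k(1-2/q)}\longrightarrow0.\tag{4.3}$$

*Step 3: restoring the equation.* Let $c_k=M_k/L_k$. Then $u$ is the solution in (A2) for $c=c_k$ and $g=F-c_kG$. Let $u_k$ be the solution for $c=c_k$ and $g_k=1_{E_k}(F-c_kG)$. Put $G_k=Tu_k$ and $F_k=c_kG_k+g_k$, so that $\partial_tu_k+T^*F_k=0$. Applying (A2) and (4.2) to $u_k$ and to $u-u_k$, we obtain
$$\frac{\|G_k\|_{q'}}{L_k}+\frac{\|F_k\|_{q'}}{M_k}\le Cm_k^{1/q'},\qquad
\frac{\|G-G_k\|_{q}}{L_k}+\frac{\|F-F_k\|_{q}}{M_k}\le Cm_k^{1/q}.\tag{4.4}$$
By (4.3), $G_k\to G$ and $F_k\to F$ in $L^q$. By (4.2) and (4.4),
$$\big\|\langle F_k,G_k\rangle_K-1_{E_k}\langle F,G\rangle_K\big\|_1
\le\|F_k-1_{E_k}F\|_q\|G_k\|_{q'}+\|1_{E_k}F\|_{q'}\|G_k-1_{E_k}G\|_q\le C\rho_k .$$
Identity (3.2) applies to $u_k$, and the sets $E_k$ exhaust $Z$. Hence $\|u_k(t)\|_H^2$ converges to the right-hand side of (4.1), uniformly in $t$.

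*Step 4: strong convergence.* By (3.2) again,
$$\sup_t|\langle u_l(t)-u_k(t),u_k(t)\rangle|\le\|F_l-F_k\|_q\|G_k\|_{q'}+\|G_l-G_k\|_q\|F_k\|_{q'} .$$
By (4.4), the limit of the right-hand side as $l\to\infty$ is at most $C\rho_k$. Now
$$\|u_l-u_k\|_H^2=\|u_l\|_H^2-\|u_k\|_H^2-2\operatorname{Re}\langle u_l-u_k,u_k\rangle ,$$
so $\lim_k\limsup_l\sup_t\|u_l(t)-u_k(t)\|_H=0$. Thus $(u_k)$ converges in $C(\bar I;H)$. Its limit is $u$, because $u_k\to u$ in $L^q(I;V_q)$. Identity (4.1) follows from Step 3. ∎

## 5. Abstract parabolic equations

### 5.1. Setup

Let $A:Z\to\mathcal L(K)$ be strongly measurable and satisfy (2.1), with $\Lambda,\lambda^{-1}$ in every $L^p(Z)$. A weak solution of $\partial_tu+T^*ATu=h$, $u(s)=f$, is a function $u\in L^q((s,1);V_q)$ of finite energy which satisfies (3.1) with $F=ATu$. The energy, approximations and fundamental solutions are defined as in Section 2, with $H,X,T$ in place of $L^2(\Omega),\Omega,\nabla$. Coefficients converge in operator norm.

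The next lemma uses neither (A2) nor (C).

**Lemma 5.1 (Limits of approximate solutions).** *Let $(A_k)$ be an approximation of $A$, and let $u_k$ be the solution for $A_k$ with data $s,f,h$. Along a subsequence, $u_k(t)$ converges weakly in $H$, for every $t$, to a weak solution $u$ for $A$. Moreover $\mathcal E(u;s,t)\le\liminf\mathcal E_k(u_k;s,t)$, where $\mathcal E_k$ is the energy for $A_k$.*

*Proof.* The energy equality bounds $\sup_t\|u_k(t)\|_H$ and $\mathcal E_k(u_k;s,1)$. By Hölder's inequality, $Tu_k$ is bounded in $L^r$ for all $r<2$. A subsequence converges weakly in these spaces. By (A1), the limit is $Tu$ for some $u\in L^q((s,1);V_q)$.

Since $\|A_k\|\le\Lambda_k$, we have $A_k\to A$ and $(\operatorname{Re}A_k)^{1/2}\to(\operatorname{Re}A)^{1/2}$ in every $L^p$. Therefore $A_kTu_k\rightharpoonup ATu$ and $(\operatorname{Re}A_k)^{1/2}Tu_k\rightharpoonup(\operatorname{Re}A)^{1/2}Tu$ in $L^q$. The second sequence is bounded in $L^2$, which gives the inequality. The first lets us pass to the limit in (3.1) for every $t$. As $\mathrm D$ is dense in $H$, this also gives the weak convergence of $u_k(t)$. ∎

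### 5.2. The Cauchy problem and the fundamental solution

**Theorem 5.2 (Existence, uniqueness, representation).** *Under (A1), (A2) and (C), the conclusions of Theorems 2.2 and 2.3 hold for $\partial_t+T^*AT$.*

*Proof.* Let $u$ be the difference of two weak solutions, extended by $0$ for $t<s$. Theorem 4.1 with $F=ATu$ gives $\|u(t)\|_H^2\le0$. This proves uniqueness. Lemma 5.1 gives existence, and by uniqueness the whole sequence converges in that lemma.

For $h=0$, write the solution as $u(t)=\Gamma(t,s)f$. Lemma 5.1 yields
$$\|u(t)\|_H^2+2\mathcal E(u;s,t)\le\|f\|_H^2.\tag{5.1}$$
Suppose that $f\in\mathrm D$. Then $Tf\in L^{q'}$, so Theorem 4.1 applies to $1_{t>s}(u-f)$ with $F=1_{t>s}ATu$. Hence $u$ is continuous in $H$. Using (3.1) with $\varphi=f$, we get
$$\|u(t)-f\|_H^2=-2\mathcal E(u;s,t)+2\operatorname{Re}\int_s^t[F,Tf]\,d\tau=-2\mathcal E(u;s,t)-2\operatorname{Re}\langle u(t)-f,f\rangle .$$
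This is (2.3). By (5.1) and density, continuity and (2.3) extend to all $f\in H$. Uniqueness gives $\Gamma(t,r)\Gamma(r,s)=\Gamma(t,s)$ and shows that $\Gamma$ is the only fundamental solution.

For any approximation, $u_k$ and $u$ both satisfy (2.3), and each term on its left-hand side is lower semicontinuous in the limit. So $\|u_k(t)\|_H\to\|u(t)\|_H$, and $u_k(t)\to u(t)$ strongly. Duhamel's formula for $A_k$ now passes to the limit by dominated convergence. The resulting formula also shows that $u$ is continuous when $h\ne0$. ∎

## 6. An equation with many fundamental solutions

We prove Theorem 2.4 by alternating two operations on a shrinking region of $Q$. We insert small balls of high conductivity, which raises the effective conductivity. Then we insert short time intervals of low conductivity, which lowers it. The effective value is given by a recursion resembling a Stieltjes continued fraction. When the series converges, this value keeps depending on the conductivity in the remaining region, although the measure of that region tends to zero.

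The balls are the coated spheres of Hashin and Shtrikman [HS62]. Related stationary constructions are the staircase laminates of [Far03] and the fractal examples of [BDS20].

### 6.1. Choice of the parameters

**Lemma 6.1.** *Let $\sum(\alpha_p\beta_p)^{-1/2}<\infty$ and $0<\delta\le1/2$. There are positive numbers $\Lambda_k$, non-decreasing, and $\lambda_k$, non-increasing, $k\ge0$, with the following properties.*

1. *$\lambda_0\Lambda_0=1$, $\ \Lambda_{k+1}\le\frac54\Lambda_k$ and $\lambda_k\le\frac54\lambda_{k+1}$.*
2. *The numbers $r_k=(\lambda_k/\Lambda_k)^{1/2}$ satisfy $\sum r_k\le\delta$.*
3. *Suppose that sets $I_k$ cover almost all of $I$, that $|I_k|\le(3/5)^k$, and that $\lambda_k/C\le a\le C\Lambda_k$ on $I_k\times\Omega$. Then $a\in\mathcal C(\alpha,\beta)$, with bounds depending on $t$ only.*

*Proof.* Let $\alpha'_k=\min_{j\le k}\alpha_j(k/j)^4$, and define $\beta'_k$ in the same way. Then $\alpha'_k\le\alpha'_{k+1}\le(1+1/k)^4\alpha'_k$. The sequence $\gamma_j=(\alpha_j\beta_j)^{-1/2}$ is non-increasing. Taking the smaller of the two minimizing indices, we find
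$$(\alpha'_k\beta'_k)^{-1/2}\le\max_{j\le k}\gamma_j(j/k)^2\le4k^{-2}\sum_{2^i\le k}4^i\gamma_{2^i}.$$
The sum over $k$ is at most $C\sum2^i\gamma_{2^i}<\infty$. So (1) and (2) hold for $\Lambda_k=c\,\alpha'_{k+k_0}$ and $\lambda_k=c/\beta'_{k+k_0}$, with $k_0$ large and a suitable $c>0$.

For all $k$ and $p$ we have $\alpha'_k\le\alpha_p\max(1,k/p)^4\le C\alpha_p(3/2)^{k/p}$. Hence $\sum_k\Lambda_k^p(3/5)^k\le(C\alpha_p)^p$. The same holds for $\lambda_k^{-1}$ and $\beta_p$, which proves (3). ∎

Put $\zeta_k=(\lambda_k\Lambda_k)^{1/2}$. Then
$$\zeta_0=1,\qquad\zeta_k\le\tfrac65\zeta_{k+1},\qquad\lambda_k=r_k\zeta_k,\qquad\Lambda_k=\zeta_k/r_k .$$
In this section we take $\delta=\varepsilon/(n+1)$. Let $\theta_k=\zeta_k/((n+1)\zeta_{k+1})$, so that $\theta_k\le3/5$. For $z>0$, writing $\tau=z/\Lambda_k$, define
$$R_k(z)=\theta_kz+(1-\theta_k)\lambda_k,\qquad S_k(z)=z\,\frac{n+1+(n-1)\tau}{1+(2n-1)\tau},$$
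$$\kappa_k(z)=\frac{2n^2\tau}{(1+(2n-1)\tau)(n+1+(n-1)\tau)}\in(0,1).$$
One has $zS_k'(z)/S_k(z)=1-\kappa_k(z)$, so $\Phi_k=S_k\circ R_k$ is strictly increasing. An *orbit* is a sequence $z_k\in[\lambda_k,\Lambda_k]$ with $z_k=\Phi_k(z_{k+1})$ for all $k$. Along an orbit we set
$$\pi_k=\frac{\theta_kz_{k+1}}{R_k(z_{k+1})}\,\big(1-\kappa_k(R_k(z_{k+1}))\big)\in(0,1).$$
This will be the fraction of the energy that passes from one generation to the next.

**Lemma 6.2 (An interval of orbits).** *There is an interval $[c_-,c_+]\supset[\varepsilon,1/\varepsilon]$ such that each $c$ in it is the initial value $z_0$ of an orbit $(z_k(c))$, and each $z_k(c)$ is continuous in $c$. For $c=c_-$ and $c=c_+$ one has $\prod_k\pi_k=0$.*

*Proof.* If $z\in[\lambda_{k+1},\Lambda_{k+1}]$, then
$$\tfrac45\lambda_k\le R_k(z)\le(\tfrac34+r_k^2)\Lambda_k\le\Lambda_k .$$
Also $S_k(\Lambda_k)=\Lambda_k$, and $S_k(z)\ge\frac85z$ for $z\le\Lambda_k/4$. So $\Phi_k$ maps $[\lambda_{k+1},\Lambda_{k+1}]$ into $[\lambda_k,\Lambda_k]$. As $m\to\infty$, the intervals $\Phi_k\circ\dots\circ\Phi_{m-1}([\lambda_m,\Lambda_m])$ therefore decrease to an interval $[z_k^-,z_k^+]$. The map $\Phi_k$ is a homeomorphism from $[z^-_{k+1},z^+_{k+1}]$ onto $[z_k^-,z_k^+]$. We set $c_\pm=z_0^\pm$, and the inverse maps give the orbits.

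Suppose that $z_k=\Phi_k(z_{k+1})$ with $z_{k+1}\in[\lambda_{k+1},\Lambda_{k+1}]$. Put $y_k=z_k/\zeta_k$ and $y_k'=(n+1)R_k(z_{k+1})/\zeta_k$. With $\tau=R_k(z_{k+1})/\Lambda_k=r_ky_k'/(n+1)\le1$, the definitions give
$$y_k'=y_{k+1}+(n+1)(1-\theta_k)r_k,\qquad\frac1{y_k}=\frac1{y_k'}+\frac{2n^2\,r_k}{(n+1)(n+1+(n-1)\tau)}.\tag{6.1}$$
In particular $y_k'\ge\max(y_k,y_{k+1})$, and
$$y_k\le y_{k+1}+(n+1)r_k,\qquad 1/y_k\le1/y_{k+1}+2r_k .$$
Start from $y_m=r_m$ or from $y_m=1/r_m$, and let $m\to\infty$. This gives
$$y_k^-\le(n+1)\sum_{j\ge k}r_j,\qquad1/y_k^+\le2\sum_{j\ge k}r_j .$$
Thus $c_-\le\varepsilon$, $c_+\ge1/\varepsilon$, $y_k^-\to0$ and $y_k^+\to\infty$.

Along the lower orbit, $\pi_k\le y_{k+1}/y_k'\le y_{k+1}/y_k$, so $\prod\pi_k=0$. Along the upper orbit, $\prod_{k<m}y_k/y_k'\le y_0/y_m\to0$, so $\sum(1-y_k/y_k')=\infty$. By (6.1),
$$\kappa_k(R_k(z_{k+1}))=\frac{n+1}{n+1+(n-1)\tau}\Big(1-\frac{y_k}{y_k'}\Big)\ge\frac12\Big(1-\frac{y_k}{y_k'}\Big).$$
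Hence $\prod\pi_k=0$ in this case too. ∎

### 6.2. Two homogenization steps

Let $\mathcal B_L$ be the set of conductivities with $1/L\le b\le L$. For $b\in\mathcal B_L$ we have on $(s,1)$ the energy estimate
$$\|v\|_{C(L^2)}+\|\nabla v\|_{L^2}\le C_L\big(\|v(s)\|_2+\|\partial_tv-\operatorname{div}(b\nabla v)\|_{L^2(H^{-1})}\big).\tag{6.2}$$
We record two facts about equicontinuity. The set $\mathcal F$ carries the uniform norm, for which it is compact.

**(F1)** The functions $(s,t,x,f)\mapsto\Gamma_b(t,s)f(x)$, $b\in\mathcal B_L$, are uniformly bounded and equicontinuous on $\{s\le t\}\times\bar\Omega\times\mathcal F$.

In $(t,x)$ this is the De Giorgi–Nash estimate up to the parabolic boundary [LSU68, Theorem III.10.1]. In $f$ it follows from the maximum principle. In $s$ it then follows from $\Gamma_b(t,s)f-\Gamma_b(t,s')f=\Gamma_b(t,s')(\Gamma_b(s',s)f-f)$.

Consequently $\{\Gamma_b:b\in\mathcal B_L\}$ is totally bounded for $d$. On this set, convergence in $L^2$ for each $(s,t,f)$ implies convergence for $d$. By (6.2), this applies when conductivities in $\mathcal B_L$ converge almost everywhere.

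**(F2)** Put $G_b(s,f)=1_{t>s}\nabla\Gamma_b(t,s)f\in L^2(Q)$. For $f\in\mathcal F$, both $G_b(s,f)$ and $\Gamma_b(t,s)f\in L^2(\Omega)$ are Lipschitz in $f$ and in $b\in\mathcal B_L$ for the uniform norms, and $\frac12$-Hölder in $s$. The constants depend only on $L$ and $\Omega$.

This follows from (6.2). For the dependence on $s$, extend the solution by $f$ for $t<s$, which creates the source $-1_{t<s}\operatorname{div}(b\nabla f)$.

Now fix $k$. Let $W=J\times O$, where $J\subset I$ is a finite union of disjoint open intervals and $O\subset\Omega$ is open. For $j\ge1$ we consider two operations.

- **Balls.** Cover almost all of $O$ by disjoint open balls in $O$ of radius at most $1/j$. Remove from each ball the closed concentric *core* of half its volume, and let $O^j$ be the union of the remaining shells. Put $W^j=J\times O^j$, $\nu=\Lambda_k$, $\Psi=S_k$ and $\pi(z)=1-\kappa_k(z)$.
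- **Layers.** Cut each interval of $J$ into $j$ equal pieces. Keep the open initial part of relative length $\theta_k$ of each piece, and let $J^j$ be the union of these parts. Put $W^j=J^j\times O$, $\nu=\lambda_k$, $\Psi=R_k$ and $\pi(z)=\theta_kz/R_k(z)$.

A *step function* on $W$ is a positive, locally constant function with finitely many values.

**Lemma 6.3.** *Let $z$ be a step function on $W$, and let $b$ be a uniformly elliptic conductivity equal to $\Psi(z)$ on $W$. Let $b_j$ equal $z$ on $W^j$, $\nu$ on $W\setminus W^j$, and $b$ elsewhere. For either operation, as $j\to\infty$:*

1. *$d(\Gamma_{b_j},\Gamma_b)\to0$;*
2. *$G_{b_j}(s,f)\to G_b(s,f)$ in $L^2(Q\setminus W)$;*
3. *if $z$ is constant, then $\int_{W^j}b_j|G_{b_j}(s,f)|^2\to\pi(z)\int_Wb\,|G_b(s,f)|^2$.*

*With $b$ fixed outside $W$, the convergence is uniform in $s$, in $f\in\mathcal F$, and in $z$ over any set of step functions that is compact for the uniform norm.*

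*Proof.* All the conductivities involved lie in one $\mathcal B_L$. By (F1) and (F2), it is enough to fix $s,f,z$ and to prove (2), (3) and the convergence of the solutions in $C(L^2)$. Denote the solutions by $u_j,u$ and their gradients by $G_j,G$. Given $\eta>0$, choose $\Xi\in C_c^\infty(W\cap\{t>s\};\mathbb R^n)$ with $\|G-\Xi\|_{L^2(W)}\le\eta$.

*Layers.* The function $w_j=\int_s^t(b_j-b)\,d\tau$ is locally constant in $x\in O$ and tends to $0$ uniformly. Hence $\tilde u_j=u+w_j\operatorname{div}\Xi$ satisfies
$$\partial_t\tilde u_j-\operatorname{div}(b_j\nabla\tilde u_j)=\operatorname{div}\big((b_j-b)(\Xi-G)\big)+o(1)\quad\text{in }L^2(H^{-1}).$$
Apply (6.2) to $u_j-\tilde u_j$, then let $j\to\infty$ and $\eta\to0$. We obtain $u_j\to u$ in $C(L^2)$ and $G_j\to G$ in $L^2(Q)$. Since $1_{W^j}\to\theta_k1_W$ weak-$*$, (3) follows.

*Balls.* On an interval of $J$ and a ball $B(x_0,r)$ of the covering, $z$ is constant. Put $\tau=z/\Lambda_k$, $m=(1-\tau)/(1+(2n-1)\tau)$ and $\rho=|x-x_0|/r$. Define
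$$\omega=1-m\ \text{ in the core},\qquad\omega=1+m(1-\rho^{-n})\ \text{ in the shell}.$$
For $\xi\in\mathbb R^n$, the function $\omega\,\xi\cdot(x-x_0)$ is continuous and is harmonic in the core and in the shell. It equals $\xi\cdot(x-x_0)$ on the outer sphere. Its normal flux is continuous across the inner sphere, because $z(1+(2n-1)m)=\Lambda_k(1-m)$. On the outer sphere its normal flux is that of the constant field $z(1+nm)\xi=S_k(z)\xi=b\xi$.

Let $\chi_j=(\omega-1)(x-x_0)$ on each ball and $\chi_j=0$ elsewhere. These fields are uniformly Lipschitz in $x$, and $|\chi_j|\le C/j$. Define bounded matrices on $W$ by $P_j\xi=\xi+\nabla(\chi_j\cdot\xi)$ and $D_j=b_jP_j-b$. On each ball, $D_j\xi$ is divergence free with zero normal trace. In particular it has mean zero on each ball.

The function $\tilde u_j=u+\chi_j\cdot\Xi$ satisfies $\partial_t\tilde u_j=\partial_tu+O(1/j)$ and
$$b_j\nabla\tilde u_j-bG=(b_j-b)(G-\Xi)+D_j\Xi+O(1/j).$$
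The function $\operatorname{div}(D_j\Xi)=\sum_iD_je_i\cdot\nabla\Xi_i$ is uniformly bounded and tends weakly to $0$ for each $t$. So it tends to $0$ in $L^2(H^{-1})$. Applying (6.2) as before, we obtain $u_j\to u$ in $C(L^2)$, statement (2), and $G_j-P_jG\to0$ in $L^2(W)$.

By integration by parts, $b_j|P_j\xi|^2$ has mean $b|\xi|^2$ on each ball. The core contributes $\frac12\Lambda_k(1-m)^2|\xi|^2=\kappa_k(z)\,b|\xi|^2$ to this mean. Hence $1_{W^j}b_jP_j^{\mathsf T}P_j\to\pi(z)\,b\,\mathrm{Id}$ weak-$*$ on $W$, which gives (3). ∎

### 6.3. Proof of Theorem 2.4

*Step 1: the initial grid.* By (F1), there are finitely many conductivities in $\mathcal B_{1/\varepsilon}$, constant on the cells of one dyadic grid in $(t,x)$, whose fundamental solutions form an $\varepsilon/2$-net in $\{\Gamma_b:b\in\mathcal B_{1/\varepsilon}\}$. Let $W_0=J_0\times O_0$ be $Q$ with the faces of the grid removed. Let $\mathcal P$ be the compact set of functions on $W_0$ which are constant on each cell and take values in $[c_-,c_+]$. It contains the net and the constants in $[c_-,c_+]$. Choose $\delta_k>0$ with
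$$\sum_k\delta_k<\tfrac12\min\big(\varepsilon,\ d(\Gamma_{c_-},\Gamma_{c_+})\big).\tag{6.3}$$
The right-hand side is positive because $c_-\ne c_+$.

*Step 2: the induction.* Suppose that $W_k=J_k\times O_k$ is constructed and that $a$ is defined almost everywhere outside $W_k$. For $c\in\mathcal P$, put
$$a_k^c=z_k(c)\ \text{ on }W_k,\qquad a_k^c=a\ \text{ elsewhere}.$$
Write $\Gamma_k^c$ and $G_k^c$ for the associated objects, and $e_k^c=\int_{W_k}a_k^c|G_k^c|^2$. Note that $a_0^c=c$.

Apply Lemma 6.3 with balls to $W_k$ and $z=R_k(z_{k+1}(c))$. This produces $O_{k+1}\subset O_k$. Then apply it with layers to $J_k\times O_{k+1}$ and $z=z_{k+1}(c)$. This produces $J_{k+1}\subset J_k$. Define
$$a=\Lambda_k\ \text{ on }J_k\times(O_k\setminus O_{k+1}),\qquad a=\lambda_k\ \text{ on }(J_k\setminus J_{k+1})\times O_{k+1}.$$
The conductivity obtained from the two operations is $a^c_{k+1}$. We choose the two indices $j$ in turn, so large that for all $c\in\mathcal P$, all $s$ and all $f\in\mathcal F$,
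$$d(\Gamma^c_{k+1},\Gamma^c_k)\le\delta_k,\qquad\|a^{1/2}(G^c_{k+1}-G^c_k)\|_{L^2(Q\setminus W_k)}\le\delta_k,\tag{6.4}$$
and, for the two constants $c=c_\pm$,
$$e^c_{k+1}\le\pi_ke^c_k+\delta_k.\tag{6.5}$$
The sets $W_k$ and the function $a$ do not depend on $c$.

Since $|J_k|\le(3/5)^k$, the function $a$ is defined almost everywhere. On $(J_k\setminus J_{k+1})\times\Omega$, the conductivity $a$ and all the $a_m^c$ lie between $\lambda_k$ and $\Lambda_k$. By Lemma 6.1, $a\in\mathcal C(\alpha,\beta)$, and $(a_m^c)_m$ is an approximation of $a$ for every $c\in\mathcal P$. Statement (1) holds with $\Sigma=\bigcap_k\overline{J_k}$.

*Step 3: the limits.* The operators $\Gamma_k^c(t,s)$ are positive contractions on $L^2(\Omega)$ and on $C_0(\Omega)$, and $\mathcal F$ spans a dense subspace of both. By (6.4), they converge strongly on both spaces, uniformly in $(s,t)$, to a family $\Gamma^c$. Positivity, continuity and the composition law pass to the limit. By Lemma 5.1, $\Gamma^c$ is an attainable fundamental solution for $a$, and it satisfies (5.1).

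We have $d(\Gamma^c,\Gamma_c)\le\sum\delta_k$. With (6.3), this proves statement (2) and shows that $\Gamma^{c_-}\ne\Gamma^{c_+}$. The map $c\mapsto\Gamma^c$ is continuous on $[c_-,c_+]$, being a uniform limit of continuous maps. So it takes a continuum of values.

*Step 4: the energy equality.* Let $c=c_\pm$, $f\in\mathcal F$, $u=\Gamma^c(\cdot,s)f$ and $G=1_{t>s}\nabla u$. By (6.5) and Lemma 6.2, $\limsup_ke_k^c\le\sum_{j\ge m}\delta_j$ for every $m$. Hence $e_k^c\to0$. By (6.4),
$$\|a^{1/2}(G-G_k^c)\|_{L^2(Q\setminus W_k)}\le\sum_{j\ge k}\delta_j\longrightarrow0 .$$
So the energies of the approximate solutions on $(s,t)$ converge to $\mathcal E(u;s,t)$, and (2.3) passes to the limit. It extends to all $f\in L^2$ by homogeneity, by separating real and imaginary parts, and by (5.1). ∎

## 7. A conductivity that is smooth for positive times

We prove Theorem 2.5, so $n\ge2$. Following Depauw [Dep03], we reverse a mixing process in time. See [ACM19] for self-similar mixing and [CL26] for its reversal in the presence of diffusion. These constructions use a drift, which we must remove. We do so by lamination, in the spirit of Marino and Spagnolo [MS69]. That diffusion can imitate a rearrangement was observed in a discrete model in [KF20].

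### 7.1. Removing the drift

**Lemma 7.1.** *Let $0<\lambda\le1\le\Lambda$ be constants. Let $v\in L^2((s,t);H_0^1(\Omega))$ be real with $\partial_tv=\operatorname{div}F$. Assume that $G=\nabla v$ and $F$ satisfy, almost everywhere,*
$$\lambda|G|^2\le F\cdot G,\qquad|F|^2\le\Lambda\,F\cdot G.\tag{7.1}$$
*Then there are smooth conductivities $a$ on $[s,t]\times\bar\Omega$, equal to $1$ near the times $s$ and $t$, with $\lambda/4\le a\le4\Lambda$ and with $\|\Gamma_a(t,s)v(s)-v(t)\|_2$ arbitrarily small.*

*Proof.* First consider one pair of non-zero vectors satisfying (7.1). Let $\mu=\lambda/2$, so that $G\cdot(F-\mu G)\ge\frac12F\cdot G>0$. Let $G_2$ be the orthogonal projection of $G$ on the line spanned by $F-\mu G$, and let $G_1=G-G_2$. Then
$$F=\mu G_1+MG_2,\qquad M=\frac{F\cdot(F-\mu G)}{G\cdot(F-\mu G)}\in(\mu,2\Lambda].$$
Put $\kappa=(1-\mu/M)^{1/2}$. The numbers $M(1\pm\kappa)$ lie in $[\lambda/4,4\Lambda]$, and
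$$M(1\pm\kappa)(G\mp\kappa G_1)=F\pm\kappa MG_2.\tag{7.2}$$
Choose a unit vector $e\perp G_2$ of which $G_1$ is a multiple.

Given $\eta>0$, approximate the field $(G,F)$ within $\eta$ in $L^2$ by a finite sum $\sum_i\chi_i\,(G^i,F^i)$. Here the constant pairs satisfy (7.1), and the $\chi_i$ are smooth cut-offs supported in disjoint open boxes in $(s,t)\times\Omega$. Let $\sigma$ be a periodic sawtooth function with $\sigma'=\pm1$. In the $i$-th box, using the quantities attached to $(G^i,F^i)$, put
$$a_j=M\big(1+\kappa\,\sigma'(jx\cdot e)\big),\qquad v_j=v-j^{-1}\kappa\,(G_1\cdot e)\,\chi_i\,\sigma(jx\cdot e).$$
Outside the boxes put $a_j=1$ and $v_j=v$. By (7.2), the field $a_j\nabla v_j-F$ is the sum over the boxes of $\kappa M\chi_i\,\sigma'(jx\cdot e)\,G_2$, up to an error of norm at most $C\eta+o(1)$ in $L^2$. Since $e\perp G_2$, the divergence of each of these terms is $\kappa M\sigma'(jx\cdot e)\,G_2\cdot\nabla\chi_i$, which tends to $0$ in $L^2(H^{-1})$. By (6.2),
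$$\limsup_j\|\Gamma_{a_j}(t,s)v(s)-v(t)\|_2\le C\eta ,$$
where $C$ depends only on $\lambda,\Lambda,\Omega$. Finally, approximate $a_j$ almost everywhere by smooth functions with the same bounds which equal $1$ near the two times, and use (6.2) once more. ∎

### 7.2. Splitting a bump

Let $\mathcal R=(-2,2)\times(-\sqrt2,\sqrt2)$. Each of its halves $\{\pm x_1>0\}$ is the image of $\mathcal R$ under a quarter turn, a dilation by $2^{-1/2}$ and a translation. For $\xi\in\mathbb R^n$ write $\xi^\perp=(\xi_2,-\xi_1,0,\dots,0)$. For $s\in[0,1]$ and $x\in\mathcal R$, put
$$g=\big||x_1|-s\big|+|x_2|,\qquad m=4g^2-2(g-s)_+^2,\qquad\phi=(1-m)_+ .$$
The function $\phi$ is Lipschitz in $(s,x)$. It is supported in $\{g\le2^{-1/2}\}$, a compact subset of $\mathcal R$. At $s=0$ it is the bump $(1-2(|x_1|+|x_2|)^2)_+$. At $s=1$ it consists of the two rescaled copies of this bump in the two halves of $\mathcal R$.

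**Lemma 7.2.** *There is a bounded function $\psi$ on $(0,1)\times\mathcal R$ with $\partial_s\phi=\operatorname{div}(\psi\,(\nabla\phi)^\perp)$.*

*Proof.* In the quadrant $x_1,x_2>0$ put
$$\kappa=\frac{(g-s)_+}{g+s},\qquad\psi=x_2-\kappa\,(g+s-x_1).$$
Then $\psi$ vanishes on both half-axes. Its extension as an odd function of each variable is therefore Lipschitz in $x$ for $s>0$. The field $(\nabla\phi)^\perp$ is divergence free. By symmetry, it remains to check that $\partial_sm=\nabla\psi\cdot(\nabla m)^\perp$ almost everywhere in the quadrant.

Let $\iota=\operatorname{sgn}(x_1-s)$ and $m_g=8g-4(g-s)_+$. Then $\partial_sg=-\iota$ and $(\nabla g)^\perp=(1,-\iota)$. Hence
$$\partial_sm=4(g-s)_+-\iota\,m_g=m_g(\kappa-\iota),\qquad\nabla\psi\cdot(\nabla m)^\perp=m_g\,\nabla\psi\cdot(\nabla g)^\perp=m_g(\kappa-\iota).\qquad∎$$

### 7.3. Proof of Theorem 2.5

A dilation in $x$ multiplies the conductivity by a constant. So we may assume that $\Omega$ contains the closure of $\mathcal R\times(-1,1)^{n-2}$. Fix a non-zero cut-off $\chi(x_3,\dots,x_n)$ supported in $(-1,1)^{n-2}$, with $0\le\chi\le1$; for $n=2$ take $\chi=1$. Apply Lemma 6.1 with a small $\delta$, to be chosen. The constants below do not depend on $\delta$. Put
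$$\tau_k=\frac{2^{-k}}{3\zeta_k}\le\frac13\Big(\frac35\Big)^k,\qquad t_k=\sum_{j\ge k}\tau_j<1,\qquad I_k=(t_{k+1},t_k).$$

*Step 1: transport.* Halving $\mathcal R$ $k$ times gives $2^k$ similar rectangles of scale $2^{-k/2}$. For $t\in\overline{I_k}$, let $\vartheta(t)$ be $\chi$ times the sum of the copies of $\phi((t_k-t)/\tau_k,\cdot)$ in these rectangles. The definitions agree at the times $t_k$. By Lemma 7.2 and scaling, on $I_k$ we have
$$\partial_t\vartheta=\operatorname{div}(\Psi(\nabla\vartheta)^\perp),\qquad|\Psi|\le C2^{-k}/\tau_k\le C\zeta_k,\qquad|\nabla\vartheta|\le C2^{k/2}.$$
As $k\to\infty$, $\vartheta(t_k)$ converges weakly to the function $\bar\vartheta$ obtained by averaging $\vartheta(t_0)$ over $\mathcal R$. Neither $\bar\vartheta$ nor $\vartheta(t_0)$ depends on $\delta$, and $\|\bar\vartheta\|_2<\|\vartheta(t_0)\|_2$.

*Step 2: adding diffusion.* On $I_k\times\Omega$ let $B\xi=\lambda_k\xi+\Psi\xi^\perp$. Then $B\xi\cdot\xi=\lambda_k|\xi|^2$ and $|B\xi|^2\le C\Lambda_k\,B\xi\cdot\xi$. Let $v_m=\Gamma_B(\cdot,t_m)\vartheta(t_m)$. Testing the equation for $v_m-\vartheta$ against this difference gives, for $t_m\le t\le t_0$,
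$$\|v_m(t)-\vartheta(t)\|_2^2\le\frac12\sum_k\lambda_k\int_{I_k}\|\nabla\vartheta\|_2^2\le C\sum_k\frac{\lambda_k}{\zeta_k}\le C\delta .$$
A diagonal weak limit $v$ of the $v_m$ solves $\partial_tv=\operatorname{div}(B\nabla v)$ on each $(t_k,t_0)$. It satisfies $0\le v\le1$ and $\|v(t)-\vartheta(t)\|_2\le C\sqrt\delta$ for $0<t\le t_0$.

*Step 3: the conductivity.* Apply Lemma 7.1 to $v$ on each $I_k$, with error at most $2^{-k}\delta$, and put $a=1$ for $t\ge t_0$. Then $a$ is smooth for $t>0$, and $\lambda_k/4\le a\le C\Lambda_k$ on $I_k\times\Omega$. By Lemma 6.1, $a\in\mathcal C(\alpha,\beta)$. The operators $\Gamma_a(t,s)$ are defined for $s>0$ and are contractions, so
$$\|\Gamma_a(t_0,t_m)v(t_m)-v(t_0)\|_2\le2\delta .$$

*Step 4: the solution.* Along a subsequence, $v(t_m)\rightharpoonup f$ in $L^2$, with $0\le f\le1$ and $\|f-\bar\vartheta\|_2\le C\sqrt\delta$. Let $u_m=\Gamma_a(\cdot,t_m)(v(t_m)-f)$, extended by $0$ for $t<t_m$. Then $|u_m|\le1$, the energies are bounded, and
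$$\|u_m(t_0)-\vartheta(t_0)\|_2\le\|\bar\vartheta\|_2+C\sqrt\delta .$$
Fix $\delta$ so that the right-hand side is less than $\|\vartheta(t_0)\|_2$. Along a further subsequence, $a^{1/2}\nabla u_m\rightharpoonup a^{1/2}\nabla u$ in $L^2(Q)$. Since $u_m(t_m)\rightharpoonup0$, we may pass to the limit in (3.1). We find that $u$ is a bounded weak solution with zero initial value, and that $u_m(t_0)\rightharpoonup u(t_0)$. The last display then shows that $u(t_0)\ne0$. Finally, $a$ is uniformly elliptic away from $t=0$, so $\|u(t)\|_2$ is non-increasing on $(0,1]$. Its limit at $0$ is therefore positive. ∎

## 8. Three applications

It remains to verify (A1) and (A2) in concrete cases. Rescaling time reduces (A2) to the case $c=1$, provided the estimate holds on the whole half-line.

### 8.1. Second order systems with Dirichlet boundary condition

Take $H=L^2(\Omega;\mathbb C^N)$, $X=\Omega$, $K=\mathbb C^{nN}$, $T=\nabla$ on $V=H_0^1$, $V_q=W_0^{1,q}$ and $\mathrm D=C_c^\infty$. Then (A1) is clear.

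Let $S$ be the square root of minus the Dirichlet Laplacian. We use two known results.

- For $r$ near $2$, $S$ is an isomorphism from $W_0^{1,r}(\Omega)$ onto $L^r(\Omega)$ [JK95, AT01]. By duality it is also one from $L^r$ onto $W^{-1,r}$.
- The generator of a symmetric sub-Markovian semigroup has maximal regularity in $L^r((0,\infty);L^r)$ for $1<r<\infty$ [Lam87]. That is, $\partial_tv+S^2v=\tilde g$, $v(0)=0$, is uniquely solvable with $\|S^2v\|_r\le C\|\tilde g\|_r$.

Choose $q$ so that the first result applies to $q$ and $q'$. The substitution $v=S^{-1}u$, $\tilde g=S^{-1}\operatorname{div}g$ turns (A2) into the second result.

If $u\in L^1(W_0^{1,1})$ and $\lambda^{1/2}\nabla u\in L^2$, then $\nabla u\in L^q$. Since $u$ has zero trace, $u\in L^q(W_0^{1,q})$. So the concrete and abstract notions of weak solution agree. **Theorems 2.1, 2.2 and 2.3 now follow from Theorems 4.1 and 5.2.**

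As an example, let $A=A_0+B$ with $A_0$ uniformly elliptic and $B^*=-B$. Then (2.1) holds with $\lambda$ constant and $\Lambda=C(1+|B|^2)$. Condition (C) holds if $\exp(\gamma|B|)\in L^1(Q)$ for some $\gamma>0$. This is a parabolic version, for systems, of the theorem in [Sur17], and it needs no bound on the oscillation of $B$.

### 8.2. Integro-differential operators

Let $0<\gamma<1$ and $j(x)=\sum_{m\in\mathbb Z^n}|x+m|^{-n-2\gamma}$. On the torus $\mathbb T^n$ consider the forms
$$B_t(u,v)=\iint k(t,x,y)\,(u(x)-u(y))\,\overline{(v(x)-v(y))}\,j(x-y)\,dx\,dy,$$
where $k$ is complex and measurable, with $\operatorname{Re}k>0$. The mean is conserved, so we take for $H$ the functions of mean zero in $L^2(\mathbb T^n)$.

**Theorem 8.1.** *Suppose that $\lambda=\operatorname{Re}k$ and $\Lambda=|k|^2/\operatorname{Re}k$ satisfy (C) for Lebesgue measure on $I\times\mathbb T^n\times\mathbb T^n$. Then the conclusions of Theorems 2.2 and 2.3 hold for these forms.*

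*Proof.* Let $\varrho=\operatorname{dist}(x,y)$. Take $X=\mathbb T^n\times\mathbb T^n$ with $d\mu=\varrho^2j(x-y)\,dx\,dy$, and $K=\mathbb C$, $Tu=(u(x)-u(y))/\varrho$, $A=k$. The density of $\mu$ lies in $L^{\ell'}$ for some integer $\ell$. So the $L^p$ norms on $Z$ are bounded by a constant times the Lebesgue $L^{\ell p}$ norms. The terms of the Lebesgue series are monotone, so (C) holds on $Z$.

Choose $q\in(1,2)$ with $q>2(1-\gamma)$, and put $\sigma_r=1-2(1-\gamma)/r$ for $r=q,q'$. On functions of mean zero, $\|Tu\|_r$ is an equivalent norm for the Besov space $B^{\sigma_r}_{r,r}$. This defines $V_q$, and (A1) holds with $\mathrm D$ the trigonometric polynomials of mean zero. Since $\sigma_r+\sigma_{r'}=2\gamma$, the operator $T^*$ maps $L^r(X)$ into $B^{\sigma_r-2\gamma}_{r,r}$.

The operator $T^*T$ is a positive multiple of $(-\Delta)^\gamma$. On frequencies of size $2^i$, its semigroup has $L^r$ norm at most $C\exp(-2^{2\gamma i}t/C)$. Young's inequality in time on each dyadic block, followed by summation in $\ell^r$, gives existence and the estimate in (A2). Uniqueness follows by taking Fourier coefficients. We conclude by Theorem 5.2. ∎

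We do not know whether (C) is optimal for these operators.

### 8.3. General Gelfand triples

**Theorem 8.2.** *Let $V\hookrightarrow H$ be a dense embedding of separable Hilbert spaces. Let $(B_t)$ be a weakly measurable family of sesquilinear forms on $V$ with*
$$\operatorname{Re}B_t(v,v)\ge\lambda(t)\|v\|_V^2,\qquad|B_t(v,w)|^2\le\Lambda(t)\operatorname{Re}B_t(v,v)\,\|w\|_V^2 .$$
*If $\lambda,\Lambda$ satisfy (C) on $I$, then the conclusions of Theorems 2.2 and 2.3 hold.*

*Proof.* Let $X$ be a point, $K=V_q=\mathrm D=V$, and let $T$ be the identity. Define $A(t)$ by $B_t(v,w)=\langle A(t)v,w\rangle_V$. Then (A1) is immediate. By de Simon's theorem [dS64], a positive self-adjoint operator on a Hilbert space has maximal $L^r$-regularity on the half-line for $1<r<\infty$. Applied to $T^*T$ on $V^*$, this is (A2). ∎

This allows arbitrary open sets, boundary conditions, orders and fixed weights, as long as the bounds depend on time only. The conductivities of Sections 6 and 7 have bounds of this kind, so Theorem 8.2 is also optimal in the sense of Corollary 2.6.
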